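\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}{Problem}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\Pr}{\mathbb{P}}
\newcommand{\Gnp}{G_{n,p}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\eps}{\varepsilon}

\title{Sharp chromatic resilience of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2010 Alon and Sudakov asked whether building a clique is the cheapest way to raise the chromatic number of the binomial random graph by a constant factor. We show that asymptotically it is, whenever $np\to\infty$ and $p$ is bounded away from one. For $np\ge(\log n)^{\omega(1)}$ we show the same when the cost is the maximum degree of the added graph. The proof combines a semi-random coloring algorithm with a new way of finding nearly largest independent sets that avoid the edges of an adversary.
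\end{abstract}

\section{Introduction}
The resilience of a graph property measures how much a graph must be changed before the property is lost. Its systematic study goes back to Sudakov and Vu~\cite{SV}, and one of their original examples was the chromatic number of the binomial random graph~$\Gnp$. Let $b:=1/(1-p)$. If $np\to\infty$ and $p$ is bounded away from one, then by Bollob\'as~\cite{Bol} and \L uczak~\cite{Luc} we have whp\footnote{An event holds \emph{whp} (with high probability) if its probability tends to one as $n\to\infty$.}
\begin{equation}\label{eq:chi}
\chi(\Gnp)=(1+o(1))\chi_0,\qquad\text{where}\qquad \chi_0:=\frac{n}{k_0}\quad\text{and}\quad k_0:=2\log_b(np).
\end{equation}
Suppose that an adversary inspects $\Gnp$ and then adds a graph~$H$. By completing $q$ vertices to a clique, the adversary forces $q$ colors at a cost of about $(1-p)q^2/2$ edges.

Alon and Sudakov~\cite{AS} proved, for $n^{-1/3+\delta}\le p\le 1/2$, that at least $c(\eps)\chi_0^2$ edges are needed to raise the chromatic number by a factor of $1+\eps$. Their constant $c(\eps)$ tends to zero with~$\eps$, whereas the cost of the clique does not. They left open whether the clique is in fact the most economical choice~\cite[Section~4]{AS}. For $p=1/2$ this would mean that more than $n^2/(16\log_2^2n)$ edges are needed, however small the fixed $\eps>0$ is.

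Our first result answers this question asymptotically, for dense and for sparse random graphs.

\begin{theorem}[Global resilience]\label{thm:global}
Fix $\gamma\in(0,1)$, and let $p=p(n)$ satisfy $np\to\infty$ and $p\le 1-\gamma$. Then whp, uniformly for all $0\le m\le(1-p)n^2/2$,
\[
\max_{H:\,e(H)\le m}\chi(\Gnp\cup H)=(1+o(1))\max\biggl\{\chi(\Gnp),\ \sqrt{\frac{2m}{1-p}}\,\biggr\}.
\]
\end{theorem}
\noindent
So raising the chromatic number by a factor of $1+\eps$ costs $(1+o(1))(1+\eps)^2(1-p)\chi_0^2/2$ edges.

\subsection{Adding graphs of bounded maximum degree}
In the local version of the problem the adversary pays for the maximum degree $\Delta(H)$. For $n^{-1/3+\delta}\le p\le1/2$, Alon and Sudakov~\cite{AS} showed that the asymptotics~\eqref{eq:chi} survive if $\Delta(H)=o(\chi_0/\log\log n)$, improving an earlier bound from~\cite{SV}. For sparser random graphs, Sudakov and Vu~\cite{SV} treated constant $\Delta(H)$. We refer to the survey~\cite{Sud} for background, and to Kang and McDiarmid~\cite{KM} for recent work on the removal of edges. Our second result shows that cliques are asymptotically optimal here as well.

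\begin{theorem}[Local resilience]\label{thm:local}
Fix $\gamma\in(0,1)$, and let $p=p(n)$ satisfy
\begin{equation}\label{eq:range}
np\ge(\log n)^{\omega(1)}\qquad\text{and}\qquad p\le1-\gamma .
\end{equation}
Then whp, uniformly for all $0\le\Delta\le(1-p)n$,
\[
\max_{H:\,\Delta(H)\le\Delta}\chi(\Gnp\cup H)=(1+o(1))\max\biggl\{\chi(\Gnp),\ \frac{\Delta}{1-p}\biggr\}.
\]
\end{theorem}
\noindent
The main point is that the answer is the maximum of the two terms, rather than something like their sum. An adversary who may add $(1-p)\chi_0$ edges at every vertex still has no asymptotic effect.

\subsection{Tur\'an's theorem for nearly largest cliques}
Tur\'an's problem in random graphs is well understood for forbidden cliques of fixed size, see~\cite{CG,Sch}. By passing to the complement, we can treat cliques whose size is almost the clique number.

\begin{corollary}[Destroying large cliques]\label{cor:turan}
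Fix $p,\eps\in(0,1)$. Then whp, uniformly for all integers $1\le s\le(2-\eps)\log_{1/p}n$, the smallest number of edges whose removal makes $\Gnp$ free of $K_{s+1}$ is $(1+o(1))pn^2/(2s)$.
\end{corollary}

\subsection{Proof strategy: coloring in the presence of an adversary}\label{sec:strategy}
Write $G=\Gnp$. The proof has two main steps.

\textbf{Step 1: Coloring in rounds.}
We follow the scheme that Guo, Patton and Warnke~\cite{GPW} used for the Prague dimension of random graphs, which builds on work of Frieze and Reed~\cite{FR}. They repeatedly remove a sparse random collection of cliques of logarithmic size. The remainder keeps the statistics of the original graph at a lower density, so the costs of the rounds form a geometric series. We remove random independent sets of $G\cup H$ instead, and keep the number of uncolored vertices and all their $H$-degrees shrinking at the same rate. With small bites the geometric series preserves the leading constant.

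\textbf{Step 2: Finding the independent sets.}
When $\Delta(H)$ has order~$\chi_0$, a typical independent set of $G$ of size close to $k_0$ can span order $k_0$ edges of~$H$. Deleting their endpoints would lose a constant factor, so we need exponentially rare independent sets. Since $H$ depends on~$G$, we cannot simply apply the second moment method to them.

We therefore grow a whole family of independent sets, one vertex at a time, inside vertex sets of rapidly increasing sizes $|V_1|\ll\cdots\ll|V_r|$. There are few choices for $H$ inside $V_1\cup\dots\cup V_i$, compared with the randomness in the edges of $G$ going to~$V_{i+1}$. This permits a union bound over that part of~$H$, and the edges of $H$ going to $V_{i+1}$ are handled by averaging. The extension step needs the family to be spread. We enforce this by passing to links, and a counting argument shows that few vertices are lost in doing so.

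Spread families and the passage to a spread link come from~\cite{ALWZ,FKNP}. Lowering the complexity of the adversary's choice before a union bound is in the spirit of~\cite{CG}, and a random partition that suits both $G$ and $H$ is used in~\cite{SV}.

\subsubsection{Technical result: coloring induced subgraphs}
The two steps give the following bound, from which we derive all of the above results.

\begin{theorem}\label{thm:main}
Assume~\eqref{eq:range}, and fix $\eps>0$. Then whp, for every graph $H$ on $[n]$ and every $U\subseteq[n]$,
\[
\chi\bigl((\Gnp\cup H)[U]\bigr)\le(1+\eps)\max\bigl\{|U|/k_0,\ b\Delta(H[U]),\ \eps\chi_0\bigr\}.
\]
\end{theorem}

\subsection{Organization}
Section~\ref{sec:nibble} reduces Theorem~\ref{thm:main} to a statement about independent sets, which is proved in Section~\ref{sec:extend}. Section~\ref{sec:res} derives Theorems~\ref{thm:global}--\ref{thm:local} and Corollary~\ref{cor:turan}, and Section~\ref{sec:concl} lists open problems. A pseudo-randomness lemma is proved in Appendix~\ref{app}.

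We write $G:=\Gnp$, $V:=[n]$, $d:=np$, $L:=\log d$ and $\ell:=\log n$. Thus $b=O(1)$, $b^{k_0}=d^2$, $k_0=\Theta(L/p)\to\infty$ and $\chi_0=\Theta(d/L)$. At most $(en/k_0)^{k_0}\le d^{k_0}$ vertex sets have size at most~$k_0$. We let $N_F(T)$ be the set of vertices with an $F$-neighbor in~$T$, put $N_F[T]:=T\cup N_F(T)$, and omit the subscript when $F=G$. Except in Section~\ref{sec:global} we assume~\eqref{eq:range}, so that $\ell=d^{o(1)}$. We take $n$ large, and all error terms are uniform in the adversary's choices. Chernoff bounds for binomial and hypergeometric variables are used as in~\cite[Chapter~2]{JLR}.

\section{Semi-random coloring algorithm}\label{sec:nibble}
In Sections~\ref{sec:nibble} and~\ref{sec:extend} we fix $\eps\in(0,1/10)$ and set
\[
k:=\lfloor(1-\eps)k_0\rfloor .
\]
Whp $\Delta(G)\le2d$. Since $\E\exp(e(G[U]))\le\exp(p|U|^2)$, a union bound shows that whp every $U\subseteq V$ spans at most $|U|(p|U|+2\ell)$ edges of~$G$. By degeneracy, all $U$ and $H$ then satisfy
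\begin{equation}\label{eq:degen}
\chi\bigl((G\cup H)[U]\bigr)\le\Delta(H[U])+2p|U|+4\ell+1 .
\end{equation}
The algorithm draws its color classes from the following distribution, which we construct in Section~\ref{sec:heavy}.

\begin{theorem}[Random independent sets]\label{thm:frac}
Whp the following holds for all $U\subseteq V$, graphs $H$ and reals $q\ge d/\ell^{11}$ with $|U|\le qk$ and $b\Delta(H[U])\le(1-\eps)q$. There is a random independent set $I$ of $(G\cup H)[U]$ such that $\Pr(v\in I)\ge(1-4\eps)/q$ for every $v\in U$.
\end{theorem}

\subsection{The coloring: proof of Theorem~\ref{thm:main}}
We use the lower tail bound for self-bounding functions~\cite{BLM}. Let $f\ge0$ be a function of independent variables, and let $f_c$ be functions not depending on the $c$th variable. If $0\le f-f_c\le M$ for all~$c$ and $\sum_c(f-f_c)\le f$, then
\begin{equation}\label{eq:BLM}
\Pr(f\le\E f-z)\le\exp\bigl(-z^2/(2M\,\E f)\bigr)\qquad\text{for all }z>0.
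\end{equation}

Fix $U$ and~$H$. Set $Q:=\max\{|U|/k,\ b\Delta(H[U])/(1-\eps),\ \eps\chi_0\}$ and $Q_i:=Qe^{-i/\ell}$. Starting with $U_0:=U$, we ensure that the set $U_i$ of vertices left uncolored after $i$ rounds satisfies
\begin{equation}\label{eq:inv}
|U_i|\le Q_ik\qquad\text{and}\qquad|N_H(v)\cap U_i|\le(1-\eps)Q_i/b\quad\text{for all }v\in U_i .
\end{equation}
We call the at most $n+1$ sets $D$ on the left-hand sides the test sets, and write $D^*$ for the corresponding right-hand side.

Suppose that $Q_i\ge Q/\ell^2$, so that $Q_i\ge d/\ell^4$. By Chernoff bounds, a random partition of $U_i$ into $h:=\lceil\ell^6\rceil$ parts whp has the property that each part meets each test set $D$ in at most $(1+1/\ell)D^*/h$ vertices. Fix such a partition. Theorem~\ref{thm:frac} applies to each part with $q=(1+1/\ell)Q_i/h$. Choosing the part uniformly at random, we obtain a random independent set $I$ of $(G\cup H)[U_i]$ with
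\[
\Pr(v\in I)\ge\pi_i:=\frac{1-4\eps}{(1+1/\ell)Q_i}\quad\text{for all }v\in U_i,\qquad\text{and}\qquad|I\cap D|\le\frac{2D^*}{h}\quad\text{for all test sets }D.
\]
Take $\lceil(\ell^{-1}+\ell^{-2})/\pi_i\rceil$ independent copies of~$I$. Each copy gets a new color, and each covered vertex takes the color of the first copy containing it.

A vertex stays uncolored with probability at most $\exp(-\ell^{-1}-\ell^{-2})$. Let $f$ be the number of covered vertices of a test set~$D$, and let $f_c$ be this number when the $c$th copy is omitted. Then~\eqref{eq:BLM} applies with $M=2D^*/h$ and $z=D^*/(2\ell^2)$. With probability at least $1-e^{-\ell^2/16}$, the number of uncolored vertices of $D$ is therefore at most
\[
\exp(-\ell^{-1}-\ell^{-2})D^*+D^*/(2\ell^2)\le e^{-1/\ell}D^* .
\]
Hence some outcome satisfies~\eqref{eq:inv} for $i+1$.

We stop once $Q_i<Q/\ell^2$, which happens after $O(\ell^2)=o(Q)$ rounds. By~\eqref{eq:degen} and $pk=O(\ell)$, the remaining vertices need $o(Q)$ colors. Since $\sum_iQ_i\le(1+o(1))\ell Q$, we use at most $(1+o(1))Q/(1-4\eps)$ colors in total. As $\eps$ can be arbitrarily small, Theorem~\ref{thm:main} follows. \qed

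\subsection{Heavy independent sets: proof of Theorem~\ref{thm:frac}}\label{sec:heavy}
We need two auxiliary results. The first says that, when vertices are chosen one by one with a little care, their common non-neighborhood in $G$ behaves like a random set with respect to~$H$. We identify a sequence with its set of vertices.

\begin{lemma}[Typical sequences]\label{lem:greedy}
Whp the following holds for every graph $H$ on $V$ and every family $\cB$ of at most $d^{1/200}$ subsets of~$V$. Put
\[
\Delta_B:=\max\Bigl\{\max_{u\in V}|N_H(u)\cap B|,\ \ d^{-1/100}\max\{\Delta(H),d\}\Bigr\}.
\]
There is a collection of sequences of at most $k_0/200$ distinct vertices, called typical, which contains the empty sequence. A typical sequence $T$ of length at most $k_0/200-1$ stays typical when any vertex outside $T\cup Z(T)$ is appended, where $|Z(T)|\le nd^{-1/11}$. For every typical $T$ of length $t$ and every $B\in\cB$:
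\begin{enumerate}
\item[(T1)] $|B\setminus N[T]|=b^{-t}|B|\pm2nd^{-1/5}$;
\item[(T2)] all but at most $nd^{-1/10}$ vertices $u$ satisfy $|(N_H(u)\cap B)\setminus N[T]|\le(1+1/L)b^{-t}\Delta_B$;
\item[(T3)] $|(N_H(T)\cap B)\setminus N[T]|\le(1+1/L)\,t\,b^{1-t}\Delta_B+nd^{-1/5}$.
\end{enumerate}
\end{lemma}

The second result is the core of the paper.

\begin{theorem}[Independent sets with prescribed blocks]\label{thm:blocks}
For every integer $r\ge1000/\eps$ there is $\sigma=\sigma(\eps,r)>0$ such that whp the following holds with $j:=\lfloor k/r\rfloor$. Let $W_1,\dots,W_{r'}$, where $r'\le r$, be vertex sets of size at least $nd^{-\sigma}$, not necessarily disjoint. Let $H$ be a graph on their union such that
\begin{equation}\label{eq:blockdeg}
|N_H(u)\cap W_i|\le(1-\eps/2)\frac{|W_i|}{b\,i\,j}\qquad\text{for all $u$ and $i$.}
\end{equation}
Then there are disjoint sets $I_i\subseteq W_i$ with $|I_i|\ge(1-\eps)j$ whose union is independent in $G\cup H$.
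\end{theorem}

Lemma~\ref{lem:greedy} is proved in Appendix~\ref{app}, and Theorem~\ref{thm:blocks} in Section~\ref{sec:extend}.

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Fix integers $r_1\ge1000/\eps$ and $r_{h+1}\ge\max\{10r_h/\eps,\ 3/\sigma(\eps,r_h)\}$ for $1\le h\le\lceil1/\eps\rceil$. We may assume that Theorem~\ref{thm:blocks} holds for each of them. Replace $H$ by $H[U]$, and let $F:=G\cup H$.

By the minimax theorem it suffices to find, for any nonnegative weights on $U$ with sum one, an independent set of $F[U]$ of weight at least $(1-4\eps)/q$. List the vertices by decreasing weight. For real $y>0$, let $P(y)$ consist of the first $\min\{\lceil y\rceil,|U|\}$ vertices. Let $w(y)$ be the weight of the $\lceil y\rceil$th vertex, with $w(y):=0$ for $y>|U|$. Then $\int_0^\infty w=1$.

By the pigeonhole principle there are $h,h'\in\{1,\dots,\lceil1/\eps\rceil\}$ such that $y_1:=n/\ell^{12h'}$, $y_0:=y_1/\ell^{12}$, $r:=r_h$ and $\bar r:=r_{h+1}$ satisfy
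\begin{equation}\label{eq:gaps}
\int_{y_0}^{y_1}w\le\eps\qquad\text{and}\qquad\int_{qk/\bar r}^{qk/r}w\le\eps .
\end{equation}
We treat the three remaining ranges in turn.

\emph{The heaviest vertices.} Let $X:=P(y_0)$. Suppose first that $|X|\le\eps q$. If $X$ has weight at least~$\eps$, then one vertex has weight at least $1/q$, and we are done. Otherwise we set $J:=\varnothing$.

Suppose next that $|X|>\eps q$. By~\eqref{eq:degen} we have $\chi(F[X])\le q$. Splitting the color classes, we partition $X$ into at most $(1+\eps)q$ independent sets of size at most $2|X|/(\eps q)$, and we let $J$ be the heaviest one.

In both cases $J$ has weight at least $\frac{1-\eps}{q}\bigl(\int_0^{y_0}w-\eps\bigr)$. Since $\Delta(F)\le2d+q$, the set $X':=X\cup N_F[J]$ has size $O(\ell^{11}y_0)=o(y_1)$.

\emph{The middle range.} Apply Lemma~\ref{lem:greedy} to the family consisting of $U$, $X'$ and the $\ell^{O(1)}$ sets $P(y)$ for which $y\le n$ is a multiple of $y_1/\ell$. Here $b\Delta_U\le(1-\eps)q$. For typical $T$ of length~$t$, let $A(T):=U\setminus(X'\cup N_F[T])$. Note that $nd^{-1/11}=o(b^{-t}y_1)$, because $b^t\le d^{1/100}$. So (T1) and (T3) give
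\begin{equation}\label{eq:avail}
|P(y)\cap A(T)|\ge b^{-t}\bigl((1-o(1))y-(1-\eps+o(1))tq\bigr)\qquad\text{for }y_1\le y\le|U|.
\end{equation}
For $y=y_1+tq$ the right-hand side exceeds $|Z(T)|$. Starting with the empty sequence, we can thus append a vertex of $P(y_1+tq)\cap A(T)$ for $t=0,1,\dots$ and stay typical. We stop when $y_1+tq>|U|$ or $t=\lceil k/\bar r\rceil$.

The set $J\cup T$ is independent in~$F$. By monotonicity of~$w$, the weight of $T$ is at least $\frac1q\int_{y_1}^{y_1+tq}w$. If $y_1+tq>|U|$, then $J\cup T$ is already heavy enough. So assume that $t=\lceil k/\bar r\rceil$.

\emph{The bulk.} Let $j:=\lfloor k/r\rfloor$, and let $r'\le r$ be maximal with $r'jq\le|U|$. For $1\le i\le r'$, obtain $W_i$ from $P(ijq)\cap A(T)$ by removing the exceptional vertices of (T2) for $B=U$. We have $jq\ge n/\ell^{11}\ge y_1$ and $t\le\eps j/9$. So~\eqref{eq:avail} and the choice of $\bar r$ give
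\[
|W_i|\ge(1-\eps/4)b^{-t}ijq\ge nd^{-2/\bar r-o(1)}\ge nd^{-\sigma(\eps,r)} .
\]
The graph induced by $H$ on $\bigcup_iW_i$ has maximum degree at most $(1+1/L)(1-\eps)b^{-t-1}q$, and hence satisfies~\eqref{eq:blockdeg}. The sets $I_i$ given by Theorem~\ref{thm:blocks} have total weight at least
\[
(1-\eps)j\sum_{i\le r'}w(ijq)\ge\frac{1-\eps}{q}\int_{jq}^{\infty}w,
\]
where we used that $(r'+1)jq\ge|U|$.

Now $J\cup T\cup\bigcup_iI_i$ is independent in~$F$. By~\eqref{eq:gaps} its weight is at least $(1-\eps)(1-3\eps)/q\ge(1-4\eps)/q$.
\end{proof}

\section{Extending families of independent sets}\label{sec:extend}
In this section we prove Theorem~\ref{thm:blocks}. We use the parameters
\[
\theta:=\frac{\eps}{1000\cdot4^r},\qquad\sigma:=\frac{\theta^2}{6}\Bigl(\frac{\theta}{10}\Bigr)^r,\qquad x_0:=d^{1-\eps/500},\qquad x_i:=x_0d^{4^i\theta}\quad(1\le i\le r).
\]
Let $R_1,\dots,R_r$ be uniformly random disjoint vertex sets with $|R_i|=\lceil x_i/p\rceil=o(n)$, chosen independently of~$G$. A subset $I$ of their union has \emph{profile} $\bs=(s_1,\dots,s_r)$ if $|I\cap R_i|=s_i$ for all~$i$. We write $s:=\sum_is_i$ and
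\[
M(\bs,t):=b^{-s^2/2-st}\prod_ix_i^{s_i}.
\]
Up to a factor of $d^{o(k)}$, this is the expected number of independent sets of $G$ with profile $\bs$ that have no neighbor in a given set of $t$ further vertices.

\subsection{Upper bound on the number of independent sets}
Our first lemma will limit how often we can pass to a link.

\begin{lemma}\label{lem:count}
Whp $G$ is such that the following holds with probability at least $1/2$ over $R_1,\dots,R_r$. For every $T\subseteq V$ with $|T|\le\eps k_0/100$ and every profile $\bs$ with $s\le k$, the number of independent sets of $G$ with profile $\bs$ that avoid $N[T]$ is at most $M(\bs,|T|)\,d^{\sigma k}$.
\end{lemma}

\begin{proof}
By Fubini's theorem and Markov's inequality, it suffices to show that the bound holds whp for fixed $R_1,\dots,R_r$. Fix $T$ and~$\bs$, let $t:=|T|$, and let $Y$ be the number in question. We estimate $\E Y^m$ for $m:=\lceil L\rceil$ by choosing the $m$ sets one after another.

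Each set $I$ requires $\binom s2+st$ pairs to be non-edges. Suppose that $I$ meets the union $R$ of the earlier sets in $h$ vertices. Then at most $\binom h2+ht$ of these pairs were required before. We have $b^{\binom h2+ht}\le z^h$ for $z:=b^{k/2+t}\le d^{1-\eps/2}$. Since $z|R|\le zmk\le|R_i|$ and $2|R_i|/k\le x_i$,
\[
\sum_{I\text{ of profile }\bs}z^{|I\cap R|}\le\prod_i\frac{(|R_i|+z|R|)^{s_i}}{s_i!}\le\prod_ix_i^{s_i}\frac{k^{s_i}}{s_i!}\le e^{rk}\prod_ix_i^{s_i}.
\]
As $b^{s/2}\le d$, it follows that $\E Y^m\le(de^{rk}M(\bs,t))^m$. Markov's inequality now gives
\[
\Pr\bigl(Y>M(\bs,t)d^{\sigma k}\bigr)\le d^{-\sigma km/2}.
\]
There are at most $d^{k_0}(k+1)^r$ choices of $T$ and~$\bs$, so a union bound completes the proof.
\end{proof}

\subsection{Extending a spread family by one vertex}
Let $\mu$ be a probability distribution on the $s$-element subsets $I$ of a set~$A$, where $s\le k_0$. Write $\mu_u:=\mu(u\in I)$ and $\mu_D:=\sum_{u\in D}\mu_u$. Set $s_0:=\lceil k_0/\sqrt L\rceil$, so that $s_0\to\infty$ and $s_0=o(k)$. We call $\mu$ \emph{$\kappa$-spread} if
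\[
\mu(S\subseteq I)\le\kappa^{-|S|}\qquad\text{whenever }|S|\le s_0 .
\]
We call $N\subseteq A$ \emph{friendly} if
\begin{equation}\label{eq:friendly}
\mu\bigl(I\cap(N\cup D)=\varnothing\bigr)\ge b^{-s}\bigl(1-b\mu_D-1/L\bigr)\qquad\text{for all $D\subseteq A$ with $|D|\le d$.}
\end{equation}
Later $N$ and $D$ will be the neighborhoods of a new vertex in $G$ and~$H$. Note that $D$ may depend on~$N$.

\begin{lemma}\label{lem:friendly}
Suppose that $|A|\le a\le n$, that $d^{0.99}\le\kappa\le pa$, and that $\mu$ is $\kappa$-spread. If $N$ contains each element of $A$ independently with probability~$p$, then
\[
\Pr(N\text{ is not friendly})\le\exp\bigl(-\kappa^2/(L^5pa)\bigr).
\]
\end{lemma}

\begin{proof}
We first show that a slightly stronger property holds with probability at least $1/2$, and then amplify this probability.

Let $m:=\lceil\ell^4\rceil$ and $h:=s_0-1$. Let $\nu$ be a measure of total mass at most one on the $s'$-element subsets of~$A$, where $s'\le k_0$, such that $\nu(S\subseteq I)\le\kappa^{-|S|/2}$ for $|S|\le h$. Let $R$ be any set with $|R|\le mk_0$. Distinguishing whether $|I\cap R|<h$, we get
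\begin{align*}
\sum_I\nu(I)b^{|I\cap R|}&\le\sum_{S\subseteq R,\,|S|<h}(b-1)^{|S|}\nu(S\subseteq I)+d^2\sum_{S\subseteq R,\,|S|=h}\nu(S\subseteq I)\\
&\le\exp\Bigl(\frac{(b-1)|R|}{\sqrt\kappa}\Bigr)+d^2\Bigl(\frac{e|R|}{h\sqrt\kappa}\Bigr)^h\le1+d^{-1/3}.
\end{align*}
Here we used that $(b-1)|R|$ and $|R|/h$ are at most $d^{o(1)}$, and that $h\to\infty$. Put $Y_\nu:=b^{s'}\nu(I\cap N=\varnothing)$. For $1\le g\le m$ it follows that
\begin{equation}\label{eq:moments}
\E Y_\nu^g=\sum_{I_1,\dots,I_g}\ \prod_{i\le g}\nu(I_i)\,b^{|I_i\cap(I_1\cup\dots\cup I_{i-1})|}\le(1+d^{-1/3})^g .
\end{equation}

For $\nu=\mu$ we have $\E Y_\mu=1$. So $Y_\mu\ge1-L^{-2}$ with probability $1-o(1)$, by Chebyshev's inequality. For $u\in A$, define a measure on the $(s-1)$-element subsets of $A\setminus\{u\}$ by
\[
\nu_u(I'):=\frac{\mu(I'\cup\{u\})}{\mu_u+\kappa^{-3/2}} .
\]
For $1\le|S|\le h$ it satisfies $\nu_u(S\subseteq I')\le\kappa^{1/2-|S|}\le\kappa^{-|S|/2}$. By~\eqref{eq:moments} with $g=m$, we have $\Pr(Y_{\nu_u}>1+L^{-2})\le2(1+L^{-2})^{-m}=o(1/n)$.

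Hence, with probability at least $1/2$, every $D\subseteq A$ satisfies
\[
b^s\mu\bigl(I\cap(N\cup D)=\varnothing\bigr)\ge1-L^{-2}-(1+L^{-2})\,b\sum_{u\in D}(\mu_u+\kappa^{-3/2}).
\]
This implies
\begin{equation}\label{eq:very}
b^s\mu\bigl(I\cap(N\cup D)=\varnothing\bigr)\ge1-b\mu_D-3L^{-2}\qquad\text{for all $D\subseteq A$ with $|D|\le2d$,}
\end{equation}
since there is nothing to prove when $b\mu_D>1$. Let $\mathcal A$ be the family of all sets $N$ satisfying~\eqref{eq:very}.

Suppose that $|N\setminus N'|\le\kappa/L^2$ for some $N'\in\mathcal A$. Given $D$ with $|D|\le d$, apply~\eqref{eq:very} to $N'$ and $D':=D\cup(N\setminus N')$. Since $|D'|\le2d$ and $\mu_{D'}\le\mu_D+L^{-2}$, we see that $N$ is friendly.

Talagrand's inequality~\cite{Tal} states that $\Pr(\mathcal A)\Pr(\rho(N)\ge z)\le e^{-z^2/4}$. Here $\rho(N)$ is the supremum, over nonnegative unit vectors $\alpha\in\mathbb R^A$, of $\min_{N'\in\mathcal A}\sum_{u\in N\triangle N'}\alpha_u$. If $N$ is not friendly and $|N|\le2pa$, then the normalized indicator vector of $N$ shows that $\rho(N)\ge\kappa/(L^2\sqrt{2pa})$. The probability that $N$ is not friendly is thus at most
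\[
2\exp\bigl(-\kappa^2/(8L^4pa)\bigr)+\exp(-pa/3).
\]
This proves the lemma, because $d^{0.98}\le\kappa^2/(pa)\le pa$.
\end{proof}

This probability is small enough for a union bound over everything that the adversary does inside~$A$.

\begin{lemma}\label{lem:union}
Whp the following holds for all integers $a\le n$ and $\kappa$ with $d^{0.99}\le\kappa\le pa$. Let $A\subseteq V$ be a set of at most $a$ vertices, partitioned into $r$ possibly empty parts. Let $H$ be a graph on $A$ with at most $pa^2$ edges. Let $\mu$ be the uniform distribution on the independent sets of $G[A]\cup H$ that have a prescribed number of vertices in each part, at most $k_0$ in total. If such sets exist and $\mu$ is $\kappa$-spread, then $N(v)\cap A$ is friendly for all but at most $\ell^7p^2a^3/\kappa^2$ vertices $v\notin A$.
\end{lemma}

\begin{proof}
Fix $a$ and~$\kappa$, and note that $pa^2\ge nd^{0.98}$. The number of choices for the partitioned set~$A$, the prescribed numbers and $H$ is at most $(r+1)^n(n+1)^rn^{2pa^2}\le\exp(3\ell pa^2)$.

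Fix one choice and expose $G[A]$, which determines~$\mu$. The sets $N(v)\cap A$ for $v\notin A$ are still independent and distributed as in Lemma~\ref{lem:friendly}. So the conclusion fails with probability at most $2^n\exp(-\ell^7pa^2/L^5)\le2^n\exp(-\ell^2pa^2)$. Summing over all choices, including the at most $n^2$ pairs $(a,\kappa)$, gives $o(1)$.
\end{proof}

\subsection{Adding the blocks: proof of Theorem~\ref{thm:blocks}}
Assume that $G$ satisfies Lemmas~\ref{lem:greedy}, \ref{lem:count} and~\ref{lem:union}. Let $W_1,\dots,W_{r'}$ and $H$ be given, and put $F:=G\cup H$. By~\eqref{eq:blockdeg} we have $\Delta(H)\le rn/j\le d$.

By Chernoff bounds, we can fix $R_1,\dots,R_r$ such that the conclusion of Lemma~\ref{lem:count} holds and the sets $V_i:=W_i\cap R_i$ satisfy
\begin{equation}\label{eq:Vi}
|V_i|\ge\frac{x_id^{-\sigma}}{2p}\qquad\text{and}\qquad|N_H(u)\cap V_i|\le(1-\eps/2+o(1))\frac{|V_i|}{b\,i\,j}\quad\text{for all }u.
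\end{equation}
Since $b^j\le d^{\eps/500}$, we have $b^{-j}|V_i|\ge nd^{-1/1000}$. In particular, the additive errors in Lemma~\ref{lem:greedy} will be negligible, and the degree bound in~\eqref{eq:Vi} exceeds $d^{0.99}$.

Set $\delta_i:=\sigma(10/\theta)^i$, so that $\sigma\le\delta_i\le\theta^2/6$ for $0\le i\le r$. We prove the following by induction on $i\le r'$.
\begin{quote}
$(*_i)$\ \ There is a profile $\bs=(s_1,\dots,s_i,0,\dots,0)$ with all entries at most $j$ and $s\ge ij-\delta_ik$, such that $V_1\cup\dots\cup V_i$ contains at least $M(\bs,0)d^{-\delta_ik}$ independent sets of $F$ with profile~$\bs$.
\end{quote}
The empty set gives $(*_0)$, and $(*_{r'})$ implies the theorem because $\delta_rk\le\eps j$. So assume $(*_i)$ for some $i<r'$, and let $V':=V_1\cup\dots\cup V_i$. Typical sequences refer to Lemma~\ref{lem:greedy} with $\cB=\{V',V_{i+1}\}$.

\subsubsection{The process and its potential}
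A state of our process consists of a set $S\subseteq V'$ and a typical sequence $J$ of $t\le j$ vertices of $V_{i+1}$ that is independent in~$F$. Initially both are empty. Let $\bs'$ be $\bs$ minus the profile of~$S$, let $s'$ be the sum of its entries, and define
\[
A:=V'\setminus N_F[J\cup S],\qquad\cF:=\{I\subseteq A:\ I\text{ is independent in $F$ and has profile }\bs'\}.
\]
For each $I\in\cF$, the set $I\cup J$ is independent in~$F$. We do not forbid edges between $S$ and~$J$, since $S$ will be discarded. Let $\mu$ be the uniform distribution on~$\cF$, and put $\kappa:=\lfloor x_0b^{-t}\rfloor\ge d^{0.99}$.

While $t<j$, we enlarge $S$ if $\mu$ is not $\kappa$-spread, and we extend $J$ otherwise. We maintain the two bounds
\begin{equation}\label{eq:pot}
\Psi:=\frac{|\cF|}{M(\bs',t+|S|)}\ge(\eps/6)^t\,d^{\,\theta|S|-\delta_ik}\qquad\text{and}\qquad|S|\le\frac{3\delta_ik}{\theta}.
\end{equation}
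They hold initially by $(*_i)$. They imply that $\cF\ne\varnothing$ and $|S|\le\theta k/2$.

\subsubsection{Passing to a link}
Suppose that $\mu$ is not $\kappa$-spread. Pick a set $S'$ of size $h$, with $1\le h\le s_0$, such that $\mu(S'\subseteq I)>\kappa^{-h}$. Add $S'$ to~$S$. The new family is exactly $\{I\setminus S':S'\subseteq I\in\cF\}$, so $|\cF|$ is multiplied by more than~$\kappa^{-h}$.

In terms of the old set~$S$, the exponent of $b$ in $M(\bs',t+|S|)$ increases by $h(t+|S|)+h^2/2$. The product of the $x$-factors is divided by at least $x_1^h$. Since $|S|+h\le\theta k$, the potential $\Psi$ is multiplied by at least
\[
\Bigl(\frac{x_1}{\kappa\,b^{t+|S|+h}}\Bigr)^h\ge\bigl(d^{4\theta}b^{-\theta k}\bigr)^h\ge d^{\theta h}.
\]
So the first bound in~\eqref{eq:pot} persists. The new set $J\cup S$ has size at most $j+\theta k\le\eps k_0/100$, and thus Lemma~\ref{lem:count} gives $\Psi\le d^{\sigma k}$. Comparing the two bounds on $\Psi$ yields $\theta|S|\le(\delta_i+\sigma+o(1))k\le3\delta_ik$, which is the second bound. As $S$ grows each time, these steps cannot continue indefinitely.

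\subsubsection{Adding a vertex}
Suppose that $\mu$ is $\kappa$-spread. Let $C:=V_{i+1}\setminus N[J]$, so that $|C|=(1+o(1))b^{-t}|V_{i+1}|$ by~(T1).

We claim that $N(v)\cap A$ is friendly for all but $o(|C|)$ vertices $v\in C$. For $i=0$ this is trivial, as $A=\varnothing$. For $i\ge1$ put $a:=\lceil2b^{-t}|V'|\rceil$. Then $|A|\le a$ by~(T1), and $\kappa\le pa\le4x_ib^{-t}$ by~\eqref{eq:Vi} and the sizes of $R_1,\dots,R_i$. Also $\Delta_{V'}\le|V'|/j$ by~\eqref{eq:Vi}, so (T2) gives
\[
e(H[A])\le a^2/j+nd^{-1/10}\cdot d\le pa^2 .
\]
By Lemma~\ref{lem:union}, the number of exceptions is at most
\[
\frac{\ell^7p^2a^3}{\kappa^2}\le d^{\,3\cdot4^i\theta+o(1)}\cdot\frac{x_0b^{-t}}{p},\qquad\text{whereas}\qquad|C|\ge d^{\,4^{i+1}\theta-\sigma-o(1)}\cdot\frac{x_0b^{-t}}{p}.
\]
The claim follows since $\sigma<\theta$.

We next average over the edges of $H$ that meet~$C$. For $v\in C$ let
\[
f(v):=\mathbf 1_{\{v\in N_H(J)\}}+b\,\mu_{N_H(v)\cap A}.
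\]
Apply (T2) and (T3) with $B=V_{i+1}$. Since $\mu_u\le1/\kappa$, the exceptional vertices of (T2) contribute at most $nd^{-1/10}\cdot d/\kappa=o(|C|)$ to $\sum_u\mu_u|N_H(u)\cap C|$. Using $\sum_u\mu_u=s'$, $t+s'\le(i+1)j$ and~\eqref{eq:Vi}, we obtain
\[
\sum_{v\in C}f(v)\le(1+1/L)(t+s')b^{1-t}\Delta_{V_{i+1}}+o(|C|)\le(1-\eps/2+o(1))|C| .
\]
By Markov's inequality, at least $(\eps/4-o(1))|C|$ vertices $v\in C$ have $f(v)<1-\eps/4$.

Hence there are at least $(\eps/6)b^{-t}|V_{i+1}|$ vertices $v\in C\setminus Z(J)$ such that $f(v)<1-\eps/4$ and $N(v)\cap A$ is friendly. Append any one of them to~$J$. The sequence stays typical, and it stays independent in $F$ because $f(v)<1$. The new family consists of the members of $\cF$ that avoid $N(v)\cup N_H(v)$. By~\eqref{eq:friendly} with $D=N_H(v)\cap A$, its size is at least $(\eps/6)b^{-s'}|\cF|$. As $M(\bs',t+|S|)$ is multiplied by exactly $b^{-s'}$, the bounds~\eqref{eq:pot} persist.

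\subsubsection{Counting the outcomes}
Choose the sets $S'$ by a fixed rule, so that the final state is determined by the sequence~$J$. The process can produce at least $(\eps|V_{i+1}|/6)^jb^{-j^2/2}$ sequences of length~$j$. At least a $(k+1)^{-r}$ fraction of them end with the same profile~$\bs'$. For each of these, \eqref{eq:pot} and $b^{s'}\le d^2$ give
\[
|\cF|\ge(\eps/6)^j\,d^{-\delta_ik-6\delta_ik/\theta}\,M(\bs',j).
\]

Let $\bs''$ be $\bs'$ with its $(i+1)$st entry set to~$j$. Then $M(\bs'',0)=M(\bs',j)\,x_{i+1}^j\,b^{-j^2/2}$. The sets $I\cup J$ with $I\in\cF$ are independent in $F$ and have profile~$\bs''$, and each of them arises from at most $j!$ sequences. By~\eqref{eq:Vi} we have $|V_{i+1}|^j/j!\ge x_{i+1}^jd^{-\sigma j-o(k)}$. So the number of distinct such sets is at least
\[
M(\bs'',0)\,d^{-(\delta_i+6\delta_i/\theta+\sigma+o(1))k}\ge M(\bs'',0)\,d^{-\delta_{i+1}k}.
\]
Their size is at least $(i+1)j-\delta_ik-3\delta_ik/\theta\ge(i+1)j-\delta_{i+1}k$. This establishes $(*_{i+1})$, and completes the proof of Theorem~\ref{thm:blocks}. \qed

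\section{Resilience results}\label{sec:res}

\subsection{Maximum degree: proofs of Theorem~\ref{thm:local} and Corollary~\ref{cor:turan}}
\begin{proof}[Proof of Theorem~\ref{thm:local}]
The upper bound follows from~\eqref{eq:chi} and Theorem~\ref{thm:main} with $U=V$. By Chernoff bounds, whp the complement of $G$ induces a graph of maximum degree $(1+o(1))(1-p)q$ on $\{1,\dots,q\}$, for all $\chi_0/2\le q\le n$. Taking $H$ to be one of these graphs, or the empty graph, gives the lower bound.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:turan}]
Every graph can be made $s$-partite by removing at most a $1/s$ fraction of its edges, which gives the upper bound.

For the lower bound, fix $\delta>0$. Apply Theorem~\ref{thm:main} to the complement of $\Gnp$, for which $b=1/p$, with an error parameter $\eta$ much smaller than $\delta\eps$. Let $H$ consist of the removed edges. The union of $H$ and the complement has no independent set of size $s+1$, so on each set $U$ it needs at least $|U|/s$ colors. For $|U|\ge\delta n$ this forces $\Delta(H[U])\ge p|U|/((1+\eta)s)$. Repeatedly deleting a vertex of maximum $H$-degree, we find
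\[
e(H)\ge\sum_{\delta n\le u\le n}\frac{pu}{(1+\eta)s}\ge\frac{1-\delta^2-o(1)}{1+\eta}\cdot\frac{pn^2}{2s}.
\]
As $\delta$ is arbitrary, the corollary follows.
\end{proof}

\subsection{Number of edges: proof of Theorem~\ref{thm:global}}\label{sec:global}
Here we only assume that $d\to\infty$ and $p\le1-\gamma$. Whp the set $\{1,\dots,q\}$ spans $(1+o(1))(1-p)q^2/2$ non-edges for all $\chi_0/2\le q\le n$, which gives the lower bound. It remains to show that whp
\begin{equation}\label{eq:goal}
\chi(G\cup H)\le(1+o(1))Q\qquad\text{whenever}\quad Q\ge\chi_0\quad\text{and}\quad e(H)\le(1-p)Q^2/2 .
\end{equation}
Write $F:=G\cup H$. By passing to subsequences, we may treat the following two ranges of $d$ separately.

\subsubsection{The case $d\le n^{1/10}$}
Whp $\Delta(G)\le n^{1/9}$. Whp every set of $u\le\sqrt n$ vertices spans at most $3u$ edges of~$G$, since the expected number of violating sets is at most $\sum_{1\le u\le\sqrt n}(n(up)^3)^u=o(1)$.

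If a subgraph of $F$ has chromatic number~$c$, then it contains a subgraph with at least $c$ vertices and minimum degree at least $c-1$. If $G$ has average degree at most $g$ on these vertices, then $c(c-1-g)\le2e(H)$, and so $c\le Q+g+1$. Taking $g=n^{1/9}$ proves~\eqref{eq:goal} for $Q\ge n^{1/8}$.

For $Q<n^{1/8}$, let $W$ be the set of non-isolated vertices of~$H$. Then $|N[W]|\le\sqrt n$, so $\chi(F[W])\le Q+7$ and $\chi(F[N[W]\setminus W])\le7$. There are no edges between $W$ and $V\setminus N[W]$, so these two sets can share their colors. Thus $\chi(F)\le\max\{Q+7,\chi(G)\}+7$, and~\eqref{eq:goal} follows from~\eqref{eq:chi}.

\subsubsection{The case $d>n^{1/10}$}
Now Theorem~\ref{thm:main} is available. Fix a small $\delta>0$. Let $W$ be the set of vertices of $H$-degree at least $\delta Q$, so that $|W|\le Q/\delta$.

\emph{Coloring $W$.} We claim that $F[W]$ has a coloring with at most $(1+\delta)Q$ classes, each of size at most a constant $a=a(\delta,\gamma)$. If $|W|\le Q$, we use singletons.

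Otherwise choose constants $0<\zeta\ll\rho\ll\delta,\gamma$, and put $a:=\lceil1/\rho\rceil$. Apply Szemer\'edi's regularity lemma (see~\cite{KS}) to the complement of $F[W]$. It partitions all but $\zeta|W|$ vertices of $W$ into $t$ clusters of equal size~$z$, where $1/\zeta\le t=O(1)$, such that all but $\zeta t^2$ pairs of clusters are $\zeta$-regular. Let $\Gamma$ be the graph on the clusters formed by the pairs that are irregular or have density less than~$\rho$.

We have $z=\Omega(\chi_0)\ge\ell^2$. By Chernoff bounds, whp any two disjoint sets of the same size $z\ge\ell^2$ are joined by at most $(p+\rho)z^2$ edges of~$G$. So each pair of density less than $\rho$ carries at least $(1-p-2\rho)z^2$ edges of~$H$. Hence
\[
2e(\Gamma)z^2\le\frac{(1-p)Q^2}{1-p-2\rho}+2\zeta|W|^2 .
\]
Since $\chi(\Gamma)\le\sqrt{2e(\Gamma)}+1$, the clusters can be split into at most $\sqrt{2e(\Gamma)}+1+\rho t$ groups, each independent in $\Gamma$ and of size at most~$a$.

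Within a group all pairs are regular with density at least~$\rho$. By the embedding lemma for regular pairs~\cite{KS}, any subsets of size at least $\rho z$ of its clusters have a transversal that is independent in~$F$. So at most $z$ disjoint independent transversals cover all but a $\rho$ fraction of the group. We give each uncovered vertex of $W$ its own color. The total number of colors is at most $(1+O(\rho))Q+O(\rho+\sqrt\zeta)|W|\le(1+\delta)Q$, as claimed.

\emph{Extending the classes.} If $Q\ge\chi_0/\delta$, then Theorem~\ref{thm:main} colors $V\setminus W$ with $2b\delta Q$ further colors. So assume that $Q<\chi_0/\delta$, and add empty classes until there are $\lfloor(1+\delta)Q\rfloor$ classes.

We use the following property of~$G$. For a sufficiently large constant~$g$, whp there is no set $R$ with $|R|\ge\delta n$ that admits $g$ disjoint sets $K\subseteq V\setminus R$ with $|K|\le a$ and $|R\setminus N(K)|<b^{-a}|R|/2$. Indeed, for fixed sets these $g$ events are independent, and each has probability at most $\exp(-b^{-a}\delta n/8)$. There are at most $2^n(n+1)^{ag}$ choices of the sets.

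Let $R$ be the set of uncolored vertices, initially $V\setminus W$. As long as $|R|\ge\delta n$, we extend a class that has not been extended before by at least $(1-\delta/4)k_0$ vertices of~$R$. There are at most $(1+\delta/2)\chi_0$ such steps, so $\Omega(\chi_0)$ classes are always available.

To see that a step is possible, note that at most $Q^2\sqrt{k_0}/n=o(\chi_0)$ vertices have $H$-degree at least $n/\sqrt{k_0}$. So some available class $K$ contains no such vertex and satisfies $|R\setminus N(K)|\ge b^{-a}|R|/2$. Remove from $R\setminus N(K)$ the $o(n)$ vertices of $N_H(K)$. Remove also the vertices of $H$-degree at least $\chi_0/\sqrt{k_0}$, of which there are at most $Q^2\sqrt{k_0}/\chi_0=o(n)$. At least $b^{-a}\delta n/3$ vertices remain, all of $H$-degree $o(\chi_0)$. By Theorem~\ref{thm:main} with a sufficiently small~$\eps$, they contain an independent set of $F$ of size at least $(1-\delta/4)k_0$. We add this set to~$K$.

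At the end $|R|<\delta n$ and $\Delta(H[R])<\delta Q$, so Theorem~\ref{thm:main} colors $R$ with $2b\delta Q$ further colors. In all cases $\chi(F)\le(1+\delta+2b\delta)Q$. As $\delta$ is arbitrary, this proves~\eqref{eq:goal} and Theorem~\ref{thm:global}. \qed

\section{Concluding remarks}\label{sec:concl}
Theorem~\ref{thm:global} only needs $np\to\infty$, while Theorem~\ref{thm:local} needs $np\ge(\log n)^{\omega(1)}$. The most serious use of this assumption is in Lemma~\ref{lem:union}, where each edge of $H$ costs order $\log n$ in the exponent of a union bound.

\begin{problem}
Does Theorem~\ref{thm:local} remain true whenever $np\to\infty$ and $p\le1-\gamma$?
\end{problem}

Our results are asymptotic and do not describe the optimal graphs~$H$. In the setting of Corollary~\ref{cor:turan} one can ask for an exact answer.

\begin{problem}
For which $s=s(n)$ is whp every largest $K_{s+1}$-free subgraph of $G_{n,1/2}$ an $s$-partite graph?
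\end{problem}

\small
\normalsize

\appendix
\section{Typical sequences: proof of Lemma~\ref{lem:greedy}}\label{app}
We use Finner's inequality~\cite{Fin} in the following form. Suppose that each of the events $\mathcal E_1,\mathcal E_2,\dots$ is determined by a subset of a family of independent variables, and that each variable lies in at most $K$ of these subsets. Then $\Pr(\bigcap_i\mathcal E_i)\le\prod_i\Pr(\mathcal E_i)^{1/K}$.

We first show that whp $G$ has the following two properties.
\begin{enumerate}
\item[(P1)] For every $B\subseteq V$, all but at most $nd^{-1/2}$ vertices $v$ satisfy $|N(v)\cap B|=p|B|\pm d^{4/5}$.
\item[(P2)] For every $H$ and $B$ there is a set $Y$ with $|Y|\le nd^{-1/3}$ such that (T2) holds for all $T\subseteq V\setminus Y$ of size $t\le k_0/200$.
\end{enumerate}

For (P1), a given vertex violates the estimate with probability at most $2\exp(-d^{3/5}/4)$. By Finner's inequality with $K=2$, the probability that $\lceil nd^{-1/2}\rceil$ given vertices all do so is at most $\exp(-nd^{1/10}/10)$. There are at most $4^n$ choices of $B$ and these vertices.

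For (P2), call a set $T$ of size at most $k_0/200$ bad if it violates~(T2). The empty set is not bad. Let $m:=\lceil\sqrt d\,\rceil$. It suffices to show that whp no pair $(H,B)$ has $m$ disjoint bad sets, since we can then take $Y$ to be the union of a maximal family of disjoint bad sets.

Suppose that $T_1,\dots,T_m$ are disjoint and bad. Put $\Delta_0:=\max\{\Delta(H),d\}$ and $g:=\lceil nd^{1/10}/(2\Delta_0)\rceil$. Select each vertex $u$ independently with probability $d^{1/5}/\Delta_0$. Set $D_u:=N_H(u)\cap B$ if $u$ is selected, and $D_u:=\varnothing$ otherwise. By Chernoff bounds, some outcome has the following properties:
\begin{enumerate}
\item[(i)] each $D_u$ has size at most $\Delta_B$, and each vertex lies in at most $2d^{1/5}$ of these sets;
\item[(ii)] for each $i\le m$ there is a set $\Omega_i$ of $g$ vertices such that $|D_u\setminus N[T_i]|>(1+1/L)b^{-|T_i|}\Delta_B$ for all $u\in\Omega_i$.
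\end{enumerate}
We show that whp there are no numbers $\Delta_0,\Delta_B$ and sets $(D_u)$, $(T_i)$, $(\Omega_i)$ of this kind. The number of choices satisfying~(i) is at most
\[
(n+1)^2\,(n+1)^{2d^{1/5}n}\,(d^{k_0}n^g)^m=\exp\bigl(O(\ell nd^{1/5})\bigr).
\]
Fix one choice. Each $|D_u\setminus N[T_i]|$ is binomial with mean at most $b^{-|T_i|}\Delta_B$, and this bound is at least $d^{-1/50}\Delta_0$. So each of the $mg$ events in~(ii) has probability at most $\exp(-d^{-1/40}\Delta_0)$. The event for $(i,u)$ is determined by the pairs between $T_i$ and~$D_u$. By~(i) and disjointness of the~$T_i$, each pair is relevant to at most $4d^{1/5}$ events. By Finner's inequality, (ii) thus has probability at most
\[
\exp\Bigl(-\frac{mg\,d^{-1/40}\Delta_0}{4d^{1/5}}\Bigr)\le\exp\bigl(-nd^{3/8}/8\bigr).
\]
A union bound now proves~(P2).

Assume (P1) and~(P2). We define typical sequences recursively, starting from the empty one. For typical~$T$, let $Z(T)$ be the union, over $B\in\cB$, of the following sets:
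\begin{itemize}
\item the set $Y$ from~(P2);
\item the exceptional vertices in~(T2);
\item the exceptional vertices in (P1) for the two sets $B\setminus N[T]$ and $(N_H(T)\cap B)\setminus N[T]$.
\end{itemize}
Typical sequences avoid the sets~$Y$, so they satisfy~(T2). Hence $|Z(T)|\le4|\cB|nd^{-1/10}\le nd^{-1/11}$.

Let $\alpha_t$ and $\beta_t$ be the left-hand sides of (T1) and (T3) after $t$ steps of a typical sequence. Appending a vertex outside $Z(T)$ gives
\[
\alpha_{t+1}=(1-p)\alpha_t\pm2d^{4/5}\qquad\text{and}\qquad\beta_{t+1}\le(1-p)\beta_t+d^{4/5}+(1+1/L)b^{-t}\Delta_B .
\]
Since $\alpha_0=|B|$, $\beta_0=0$ and $d^{4/5}/p=nd^{-1/5}$, properties (T1) and (T3) follow by induction on~$t$. \qed

\end{document}
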